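\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Revivals and atomic coherence in the multiphoton Jaynes-Cummings model at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the $l$-photon Jaynes-Cummings model (JCM) for a thermal atom and a thermal coherent field of amplitude $\alpha$, without a low-temperature expansion.
For large $|\alpha|$, we derive the period and heights of the revivals and the relative entropy of coherence of the atom, with error bounds that are uniform over all temperatures.
Earlier second-order calculations suggested that the coherence of the two-photon JCM does not decay.
We prove this at every temperature when the detuning and the coupling constant satisfy $|\Delta|=g$, in which case the long-time average of the coherence tends to $1-\ln 2$.
For every other $l$ and $\Delta$, including the resonant two-photon JCM, we prove that the coherence decays, and we obtain the leading term of its long-time average, which vanishes as $1/|\alpha|$.
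The lifetime scales as $|\alpha|^{5}$ for $l=2$ and as $|\alpha|^{3-l}$ otherwise.
We also prove that the Rabi oscillations are exactly periodic in only two cases, $l=2$ with $|\Delta|=g$ and $l=4$ with $|\Delta|=2g$.
\end{abstract}

\maketitle

\section{\label{sec-intro}Introduction}

The Jaynes-Cummings model (JCM) describes a two-level atom coupled to one quantized field mode \cite{Jaynes1963}.
For a coherent field, its Rabi oscillations collapse and revive \cite{Eberly1980,Narozhny1981,Rempe1987}, and the individual revivals can be separated with the Poisson summation formula \cite{Fleischhauer1993}.
The atomic dipole has a slow component that outlives the collapse \cite{Narozhny1981}.
Halfway to the first revival, the atom approaches a pure state that is independent of its initial state \cite{Gea1991}.

In the multiphoton JCM, each atomic transition exchanges $l$ photons \cite{Sukumar1981}.
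A superconducting circuit has been proposed for $l=2$ \cite{Felicetti2018}.
In that case the Rabi frequency is nearly linear in the photon number, and the resulting near periodicity and disentanglement have been studied for pure initial states \cite{Phoenix1990,Dung1994}.
Peng and Huang obtained exactly periodic revivals of the two-photon JCM at a particular detuning fixed by the coupling constant \cite{Peng1988}.

We measure the coherence of the atom by the relative entropy of coherence \cite{Baumgratz2014},
\begin{equation}
C=S(\rho_{\rm diag})-S(\rho).
\end{equation}
Here $S$ is the von Neumann entropy, and $\rho_{\rm diag}$ is the diagonal part of the atomic density matrix $\rho$.

The single-photon JCM with a displaced thermal field was examined in Refs.~\cite{Satyanarayana1992,Sivakumar2012,Zheng2012}, and it was treated by a low-temperature expansion of thermofield dynamics (TFD) in Ref.~\cite{AzumaBan}.
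For an undisplaced thermal field, time averages and quasiperiodicity of the Bloch vector were studied in Refs.~\cite{Azuma2007,Azuma2024b}.

The work closest to ours is that of Azuma \cite{Azuma2024}, who applied the TFD expansion to the multiphoton JCM up to second order.
He found that the revival period for $l=2$ is almost independent of the amplitude and the temperature.
His plots also suggested that $C$ persists for $l=2$ and decays for $l=1,3,4$.
The expansion was judged reliable for temperatures $1/\beta\leq 0.16\,\omega$, where $\omega$ is the cavity frequency.
More recently, Azuma, Munro, and Nemoto found numerically that the phase distribution of the field stays sharp in the resonant two-photon JCM, and they examined the thermal degradation of cat states \cite{Azuma2026}.
These studies leave open what happens to $C$ at high temperatures and at long times.

In this paper, we answer both questions for every $l$ and every fixed detuning $\Delta$.
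We use the initial state of Ref.~\cite{Azuma2024}, but we expand in the relative width of the photon distribution, which is at most $1/|\alpha|$ at any temperature.
First, we derive the period and heights of the revivals.
Second, we find all cases in which the revivals are exactly periodic.
Third, we determine when $C$ decays and compute its lifetime.
Fourth, we compute its long-time average.

Our main result is as follows.
As $|\alpha|\to\infty$, uniformly in the temperature, the long-time average of $C$ tends to $1-\ln2$ if $l=2$ and $|\Delta|$ equals the coupling constant $g$, and it tends to zero in all other cases.
The two-photon plots of Ref.~\cite{Azuma2024} were drawn for $\Delta=g$, which is precisely the exceptional case.
Thus, we prove the suggested persistence at that detuning for all temperatures and all times.
We also show that for $|\Delta|\neq g$ it fails after a time of order $|\alpha|^{5}/g$.

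The remaining sections are arranged as follows.
Section~\ref{sec-state} gives the density matrix of the atom.
Sections~\ref{sec-period} and \ref{sec-coherence} treat the period and the relative entropy of coherence, respectively.
Section~\ref{sec-average} treats the long-time average, and Sec.~\ref{sec-discussion} contains a discussion.
The longer derivations are in Appendixes~\ref{app-gauss}--\ref{app-average}.

\section{\label{sec-state}The density matrix of the atom for the multiphoton JCM at arbitrary temperature}

With $\hbar=1$ and $g>0$, the Hamiltonian is
\begin{equation}
H=\omega\Big(\frac{l}{2}\sigma_{z}+a^{\dagger}a\Big)+H_{\rm I},
\qquad
H_{\rm I}=-\frac{\Delta}{2}\sigma_{z}+g[\sigma_{+}a^{l}+\sigma_{-}(a^{\dagger})^{l}],
\end{equation}
where $\Delta=l\omega-\omega_{0}$ and $\omega_{0}$ is the atomic frequency.
The first term of $H$ commutes with $H_{\rm I}$ and changes neither the populations nor $C$, so we work with $U(t)=\exp(-iH_{\rm I}t)$.
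We define
\begin{equation}
\Omega(x)=\Big[\frac{\Delta^{2}}{4}+g^{2}\prod_{k=1}^{l}(x+k)\Big]^{1/2},
\quad
\Omega_{n}=\Omega(n),
\quad
c_{n}=\frac{\Delta}{2\Omega_{n}},
\quad
s_{n}=\sqrt{1-c_{n}^{2}}.
\end{equation}
On the span of $|e,n\rangle$ and $|g,n+l\rangle$, we have
\begin{equation}
U(t)=
\begin{pmatrix}
u_{n} & -is_{n}\sin\Omega_{n}t\\
-is_{n}\sin\Omega_{n}t & u_{n}^{*}
\end{pmatrix},
\qquad
u_{n}=\cos\Omega_{n}t+ic_{n}\sin\Omega_{n}t.
\label{eq-U}
\end{equation}
For $-l\leq n<0$, only $|g,n+l\rangle$ exists, and $\Omega_{n}=|\Delta|/2$ and $s_{n}=0$.
If $\Delta=0$, we put $c_{n}=1$ for these $n$.

Initially, the atom and the field are uncorrelated.
The atom is in a mixture of $|g\rangle$ and $|e\rangle$ with weights $w_{g}=(1+\eta)/2$ and $w_{e}=(1-\eta)/2$, where $\eta=\tanh(\beta\omega_{0}/2)$.
The field is in the thermal coherent state \cite{Mann1989,Azuma2024}
\begin{equation}
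\exp[\theta(a^{\dagger}\tilde{a}^{\dagger}-a\tilde{a})]\,|\alpha\rangle|\alpha^{*}\rangle,
\qquad
\sinh^{2}\theta=\bar{n}=(e^{\beta\omega}-1)^{-1},
\label{eq-TFD}
\end{equation}
where $\tilde{a}$ is the auxiliary mode of TFD and $\alpha\neq0$.
Conjugation by the exponential sends $a$ to $a\cosh\theta-\tilde{a}^{\dagger}\sinh\theta$, and similarly for $\tilde{a}$.
It therefore multiplies both displacements by $e^{\theta}$.
After the auxiliary mode is traced out, the field state $\rho_{\rm P}$ is a thermal state with mean photon number $\bar{n}$, displaced by $\gamma=\alpha e^{\theta}$.
The phase of $\gamma$ only changes the phase of $\langle e|\rho|g\rangle$, so we take $\gamma>0$.

We introduce
\begin{equation}
N=\gamma^{2},
\qquad
m=2\bar{n}+1=\cosh2\theta,
\qquad
\sigma=\sqrt{mN},
\qquad
\varepsilon=\frac{\sigma}{N}=\frac{m}{\sigma}.
\end{equation}
These satisfy $1/\sigma\leq\varepsilon$ and $1/N\leq\varepsilon^{2}$.
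For the state~(\ref{eq-TFD}), at every temperature,
\begin{equation}
\varepsilon^{2}=\frac{1+e^{-4\theta}}{2|\alpha|^{2}}\leq\frac{1}{|\alpha|^{2}}.
\label{eq-eps}
\end{equation}
Throughout the paper, estimates written with $O(\cdot)$ hold for $\varepsilon\leq\varepsilon_{0}$, where $\varepsilon_{0}$ and the implied constants depend only on $l$ and $\Delta/g$.
They are uniform in $t\geq0$, $\bar{n}\geq0$, and $\eta\in[-1,1]$.
The symbol $o(1)$ refers to $\varepsilon\to0$ with the same uniformity.
By Eq.~(\ref{eq-eps}), all estimates are therefore uniform in the temperature.
They also allow the atom and the field to have different temperatures.

We put
\begin{equation}
p_{n}=\langle n|\rho_{\rm P}|n\rangle,
\qquad
r_{n}=\langle n+l|\rho_{\rm P}|n\rangle,
\qquad
q_{n}=\langle n|a^{l}\rho_{\rm P}|n\rangle=r_{n}\sqrt{(n+l)!/n!},
\end{equation}
and we set these to zero for $n<0$.
The state $\rho_{\rm P}$ is a mixture of coherent states $|v\rangle$ with density $e^{-|v-\gamma|^{2}/\bar{n}}/(\pi\bar{n})$.
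Averaging $v^{j}e^{-u|v|^{2}}$ over this density gives, for $u=1-z$ and $|z|\leq1$,
\begin{equation}
G_{j}(z)=\sum_{n}z^{n}\langle n|a^{j}\rho_{\rm P}|n\rangle
=\frac{\gamma^{j}}{(1+\bar{n}u)^{j+1}}\exp\Big(-\frac{Nu}{1+\bar{n}u}\Big),
\label{eq-G}
\end{equation}
which also holds for $\bar{n}=0$.
The case $j=0$ is the Glauber-Lachs distribution \cite{Lachs1965}.
Because $1/(1+\bar{n}u)$ generates a geometric distribution, $q_{n}/\gamma^{l}$ is a probability distribution, and its mean is $N+(l+1)\bar{n}$.

We describe the atom by $Z=\langle\sigma_{z}\rangle$ and $W=2i\langle e|\rho|g\rangle$.
We set
\begin{equation}
d_{n}=w_{g}p_{n+l}-w_{e}p_{n},
\qquad
A_{n}=w_{g}r_{n}s_{n},
\qquad
B_{n}=w_{e}r_{n-l}s_{n-l},
\end{equation}
and we introduce the fast and slow frequencies
\begin{equation}
\mu(x)=\Omega(x)+\Omega(x-l),
\qquad
\nu(x)=\Omega(x)-\Omega(x-l),
\end{equation}
with $\mu_{n}=\mu(n)$ and $\nu_{n}=\nu(n)$.
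Equation~(\ref{eq-U}) then gives the exact expressions
\begin{align}
Z&=-\sum_{n\geq-l}d_{n}(c_{n}^{2}+s_{n}^{2}\cos2\Omega_{n}t),
\label{eq-Z}\\
W&=2\sum_{n\geq0}(A_{n}u_{n-l}\sin\Omega_{n}t-B_{n}u_{n}\sin\Omega_{n-l}t)
\label{eq-W0}\\
&=\sum_{n\geq0}\big[(A_{n}+B_{n})\sin\nu_{n}t+(A_{n}-B_{n})\sin\mu_{n}t
+i(A_{n}c_{n-l}-B_{n}c_{n})(\cos\nu_{n}t-\cos\mu_{n}t)\big].
\label{eq-W}
\end{align}
With the length $R=(Z^{2}+|W|^{2})^{1/2}$ of the Bloch vector, we have
\begin{equation}
C=F(R)-F(Z),
\qquad
F(x)=\frac{1}{2}\sum_{\pm}(1\pm x)\ln(1\pm x)=\sum_{k=1}^{\infty}\frac{x^{2k}}{2k(2k-1)}.
\label{eq-C}
\end{equation}
The function $F$ is even, convex, and uniformly continuous on $[-1,1]$.
Because $R^{2k}-Z^{2k}\geq|W|^{2k}$, we have $C\geq F(|W|)$.

Next, we replace the coefficients by Gaussian weights and keep the frequencies exact.
Let $\Lambda=\ln(1/\varepsilon)$ and $y_{n}=(n-N)/\sigma$, and let $I$ be the set of integers with $|y_{n}|\leq\Lambda$.
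We put $\varphi_{n}=e^{-y_{n}^{2}/2}/(\sqrt{2\pi}\sigma)$ for $n\in I$ and $\varphi_{n}=0$ otherwise, and we define
\begin{equation}
\Phi=\sum_{n}\varphi_{n}e^{2i\Omega_{n}t},
\qquad
X=\sum_{n}\varphi_{n}\sin\nu_{n}t,
\qquad
Y=\sum_{n}\varphi_{n}\sin\mu_{n}t.
\end{equation}
Appendix~\ref{app-gauss} proves that, for all times,
\begin{equation}
Z=-\eta\,{\rm Re}\,\Phi+O(\varepsilon\Lambda),
\qquad
W=X+\eta Y+O(\varepsilon\Lambda).
\label{eq-main-approx}
\end{equation}
The slow term $X$ carries no factor $\eta$, so it survives even for a maximally mixed atom.
This is the mechanism that Gea-Banacloche identified for $l=1$ and a pure field \cite{Gea1991}.

Finally, we collect some properties of $\Omega$.
For large $x$, $\Omega(x)/(gx^{l/2})$ is a convergent power series in $1/x$ with constant term $1$.
Hence, each derivative of $\Omega$ either vanishes identically or is asymptotic to a nonzero multiple of a power of $x$.
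For $l=2$, we have $\Omega^{2}=g^{2}(x+3/2)^{2}+(\Delta^{2}-g^{2})/4$.
Thus,
\begin{equation}
\Omega''(N)=[1+O(1/N)]\times
\begin{cases}
gl(l-2)N^{l/2-2}/4 & (l\neq2),\\
(\Delta^{2}-g^{2})/(4gN^{3}) & (l=2).
\end{cases}
\label{eq-curv}
\end{equation}
Moreover, for $|x-N|\leq\Lambda\sigma+l$,
\begin{equation}
\Omega''(x)=\Omega''(N)[1+O(|x-N|/N)].
\label{eq-curv2}
\end{equation}

\section{\label{sec-period}Nonperturbative calculations of the period and heights of the revivals}

We define
\begin{equation}
T=\frac{\pi}{\Omega'(N)},
\qquad
\lambda=|\Omega''(N)|t,
\qquad
\zeta=2\sigma^{2}\Omega''(N)t,
\end{equation}
\begin{equation}
\Phi_{k}=\frac{e^{2i[\Omega(N)t-\pi kN]}}{\sqrt{1-i\zeta}}
\exp\Big[-\frac{2\pi^{2}\sigma^{2}(t/T-k)^{2}}{1-i\zeta}\Big].
\label{eq-Phik}
\end{equation}
If $k$ is an integer nearest to $t/T$, then
\begin{equation}
Z(t)=-\eta\,{\rm Re}\,\Phi_{k}+O(\varepsilon^{1/3}+\lambda^{1/2}).
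\label{eq-revival}
\end{equation}
The proof, in Appendix~\ref{app-revival}, supplements the Poisson-summation method of Ref.~\cite{Fleischhauer1993} with an error bound that is uniform in the temperature.
Since $\lambda=O(\varepsilon^{2}t/T)$, the error is small at least for $k\ll|\alpha|^{2}$.

Equation~(\ref{eq-revival}) identifies $T$ as the period of the collapse and revival.
For all $l$,
\begin{equation}
T=\frac{2\pi}{gl}(|\alpha|e^{\theta})^{2-l}[1+O(1/N)].
\end{equation}
To leading order in $1/|\alpha|$, this proves the intuitive estimate of Ref.~\cite{Azuma2024} and extends it to all orders in $\theta$.
For $l=2$,
\begin{equation}
T=\frac{\pi}{g}\Big[1+\frac{\Delta^{2}-g^{2}}{g^{2}(2N+3)^{2}}\Big]^{1/2}
=\frac{\pi}{g}[1+O(|\alpha|^{-4})].
\end{equation}

At $t=kT$, the envelope $|\eta\Phi_{k}|$ has the height $|\eta|(1+\zeta_{k}^{2})^{-1/4}$, where
\begin{equation}
\zeta_{k}=\pi k\coth(\beta\omega/2)\,[1+O(1/N)]\times
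\begin{cases}
l-2 & (l\neq2),\\
(\Delta^{2}-g^{2})/(2g^{2}N^{2}) & (l=2).
\end{cases}
\end{equation}
For $l=1$ at zero temperature, we recover the known factor $(1+\pi^{2}k^{2})^{-1/4}$ \cite{Eberly1980}.
For $l\neq2$, thermal photons suppress even the first revival, however large $|\alpha|$ is.
For $l=2$, we have $\zeta_{k}=O(k|\alpha|^{-4})$ at every temperature, so for $k\ll|\alpha|^{4}$ only the atomic factor $\eta$ reduces the height.

Next, we ask when the revivals are exactly periodic.
For any $\gamma>0$, $\bar{n}\geq0$, and $\eta\in[-1,1]$, with no condition on $\varepsilon$, the function $Z(t)$ is periodic if and only if
\begin{equation}
(l,|\Delta|)=(2,g)
\qquad\text{or}\qquad
(l,|\Delta|)=(4,2g).
\label{eq-periodic}
\end{equation}
In the first case, $\Omega_{n}=g(n+3/2)$ for $n\geq0$ (compare Ref.~\cite{Peng1988}).
All eigenvalues of $H_{\rm I}$ are then odd multiples of $g/2$, so $U(2\pi/g)=-1$.
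In the second case, $\Omega_{n}=g(n^{2}+5n+5)$ for $n\geq0$.
All eigenvalues are then odd multiples of $g$, so $U(\pi/g)=-1$.
Appendix~\ref{app-periodic} proves that there are no other cases.

\section{\label{sec-coherence}Nonperturbative calculations of the relative entropy of coherence}

First, we consider $(l,|\Delta|)=(2,g)$ and derive a bound that involves no approximation.
For $n\geq1$, we have $\nu_{n}=2g$ and $\mu_{n}=(2n+1)g$.
For $n=0$ these two values are interchanged, which does not affect ${\rm Re}\,W$ because $B_{0}=0$.
Moreover, $r_{n}s_{n}=q_{n}/(n+3/2)$.
Thus, Eq.~(\ref{eq-W}) gives
\begin{equation}
{\rm Re}\,W=V\sin2gt+\sum_{n\geq0}(A_{n}-B_{n})\sin[(2n+1)gt],
\qquad
V=\sum_{n\geq0}\frac{q_{n}}{n+3/2}.
\end{equation}
The distribution $q_{n}/N$ has mean $N+3\bar{n}$, so Jensen's inequality gives $V\geq N/(N+3m/2)$.
Under $t\to t+\pi/g$, the first term of ${\rm Re}\,W$ is unchanged and the sum changes sign.
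Using $C\geq F({\rm Re}\,W)$ and the convexity of $F$, we obtain
\begin{equation}
\frac{C(t)+C(t+\pi/g)}{2}\geq F(V\sin2gt),
\qquad
V\geq\frac{1}{1+3\varepsilon^{2}/2}\geq\frac{2|\alpha|^{2}}{2|\alpha|^{2}+3}.
\label{eq-persist}
\end{equation}
This holds for every time, every amplitude, and every temperature, so the coherence never decays.
For the value $\alpha=12$ used in Ref.~\cite{Azuma2024}, $C$ reaches at least $F(96/97)>0.66$ in every period $2\pi/g$, even as $1/\beta\to\infty$.
The largest possible value is $\ln2\simeq0.693$.

For small $\varepsilon$, we can give the shape of $C(t)$ as well.
By Eq.~(\ref{eq-phihat}), $X=\sin2gt+O(\varepsilon)$, while $|\Phi|$ and $|Y|$ are at most $e^{-2\sigma^{2}\sin^{2}gt}+O(\varepsilon)$.
Hence,
\begin{equation}
|Z|+|W-\sin2gt|\leq2e^{-2\sigma^{2}\sin^{2}gt}+O(\varepsilon\Lambda).
\label{eq-magic}
\end{equation}
Outside the narrow revivals, $C(t)$ therefore approaches $F(\sin2gt)$, which does not contain the temperature.

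Second, we consider all other cases, $(l,|\Delta|)\neq(2,g)$.
Now $\Omega''(N)\neq0$, and we define the lifetime
\begin{equation}
\tau=\frac{1}{l\sigma|\Omega''(N)|}.
\end{equation}
We show that, for all $t>0$,
\begin{equation}
|Z|+\big|W-e^{-t^{2}/(2\tau^{2})}\sin[\nu(N)t]\big|
=O\Big(\sqrt{\varepsilon(t/\tau+\tau/t)}\Big).
\label{eq-decay}
\end{equation}

Put $\xi=t/\tau$.
The left-hand side is bounded, so we may assume $\xi\leq1/\varepsilon$.
Because $\lambda=\xi/(l\sigma)$ and $1/\sigma\leq\varepsilon$, Eq.~(\ref{eq-vdc}) gives
\begin{equation}
|\Phi|+|Y|=O\big(\sqrt{\varepsilon\xi}+\sqrt{\varepsilon/\xi}\big).
\end{equation}
Next, we use $\nu'(x)=\int_{x-l}^{x}\Omega''(x')dx'$ and Eq.~(\ref{eq-curv2}).
For $n\in I$, they give
\begin{equation}
\nu_{n}t=\nu(N)t\pm\xi y_{n}+O[\varepsilon\xi(1+y_{n}^{2})],
\end{equation}
where the sign is that of $\Omega''(N)$.
We sum with the weights $\varphi_{n}$ and apply Eq.~(\ref{eq-phihat}) with $|\phi|=\xi/\sigma\leq1$, which yields
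\begin{equation}
X=e^{-\xi^{2}/2}\sin[\nu(N)t]+O[\varepsilon(1+\xi)].
\end{equation}
Since $\varepsilon\xi\leq\sqrt{\varepsilon\xi}$, $\varepsilon\Lambda=O(\sqrt{\varepsilon})$, and $\xi+1/\xi\geq2$, Eq.~(\ref{eq-main-approx}) now gives Eq.~(\ref{eq-decay}).

By the uniform continuity of $F$, it follows that
\begin{equation}
C(t)-F\big(e^{-t^{2}/(2\tau^{2})}\sin[\nu(N)t]\big)\to0
\quad\text{as}\quad
\varepsilon(t/\tau+\tau/t)\to0.
\label{eq-Cdecay}
\end{equation}
The window $\varepsilon\tau\ll t\ll\tau/\varepsilon$ covers the whole decay of the envelope of $C$ from $\ln2$ to zero.
From Eq.~(\ref{eq-curv}), the lifetime is
\begin{equation}
\tau=\frac{1+O(1/N)}{\sqrt{\cosh2\theta}}\times
\begin{cases}
\dfrac{4(|\alpha|e^{\theta})^{3-l}}{gl^{2}|l-2|} & (l\neq2),\\[3mm]
\dfrac{2g(|\alpha|e^{\theta})^{5}}{|\Delta^{2}-g^{2}|} & (l=2).
\end{cases}
\label{eq-tau}
\end{equation}
For $\alpha=12$ at zero temperature, the leading terms give $\tau/T\simeq7.6$, $2.5$, and $0.95$ for $l=1$, $3$, and $4$.
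These short lifetimes account for the decay reported in Ref.~\cite{Azuma2024}.
For $l=2$ and $\Delta=0$, they give $\tau/T\simeq1.6\times10^{5}$, so a plot over a few periods cannot reveal the decay.

\section{\label{sec-average}The long-time average of the relative entropy of coherence}

The series~(\ref{eq-Z}) and (\ref{eq-W}) converge uniformly in $t$.
Hence, $C(t)$ is almost periodic, and it has recurrences after the window of Eq.~(\ref{eq-Cdecay}).
To measure how much coherence they restore, we use the average
\begin{equation}
\overline{C}=\lim_{t_{0}\to\infty}\frac{1}{t_{0}}\int_{0}^{t_{0}}C(t)\,dt,
\end{equation}
which exists by almost periodicity.
This limit is taken before $\varepsilon\to0$.
We obtain
\begin{align}
\overline{C}&=1-\ln2+o(1)
&&\text{for }(l,|\Delta|)=(2,g),
\label{eq-avg1}\\
\overline{C}&=\frac{1}{\sigma}\Big[\frac{1+\eta^{2}}{8\sqrt{\pi}}+\kappa+o(1)\Big]
&&\text{otherwise},
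\label{eq-avg2}
\end{align}
where $\sigma=|\alpha|e^{\theta}\sqrt{\cosh2\theta}$.
The constant $\kappa$ is zero except for $(l,|\Delta|)=(4,2g)$, where
\begin{equation}
\kappa=\sum_{k=2}^{\infty}\binom{2k}{k}\frac{4^{-k}}{4k(2k-1)\sqrt{\pi k}}.
\label{eq-kappa}
\end{equation}

To prove Eq.~(\ref{eq-avg1}), we note that the time average of the right-hand side of Eq.~(\ref{eq-magic}) is $O(\varepsilon\Lambda)$.
Because $F$ is bounded and uniformly continuous, $\overline{C}$ tends to
\begin{equation}
\int_{0}^{2\pi}F(\sin\psi)\frac{d\psi}{2\pi}
=\int_{0}^{2\pi}(1+\sin\psi)\ln(1+\sin\psi)\frac{d\psi}{2\pi}
=1-\ln2.
\end{equation}
Here the mean of $\ln(1+\sin\psi)$ is $-\ln2$, and integration by parts turns the mean of $\sin\psi\,\ln(1+\sin\psi)$ into that of $1-\sin\psi$.
Equation~(\ref{eq-avg2}) is proved in Appendix~\ref{app-average}.

The two results depend on the temperature in different ways.
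The leading term of Eq.~(\ref{eq-avg1}) is the same at all temperatures.
In Eq.~(\ref{eq-avg2}), $\sigma$ grows in proportion to $1/\beta$ at high temperatures, so $\overline{C}$ falls in proportion to $\beta$.

\section{\label{sec-discussion}Discussion}

We have extended the thermal insensitivity found in Ref.~\cite{Azuma2024} from second order in $\theta$ to all temperatures, and we have located its limits.
For large $|\alpha|$, the revival period of the two-photon JCM is insensitive to the temperature at any fixed detuning.
Its coherence is long-lived at any fixed detuning, but it escapes decay only for $|\Delta|=g$.
No other multiphoton JCM has this property.
In particular, exact periodicity is not sufficient, because the four-photon JCM with $|\Delta|=2g$ is periodic and yet has $\overline{C}\to0$.

The insensitivity requires the displacement to dominate the thermal noise.
The state~(\ref{eq-TFD}) ensures this because its displacement $\alpha e^{\theta}$ grows with the temperature.
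If the displacement $\gamma$ is fixed instead, our asymptotic results apply for $2\bar{n}+1\ll\gamma^{2}$.
A restriction of this kind is necessary even for $(l,|\Delta|)=(2,g)$.
Indeed, Eq.~(\ref{eq-W0}) gives $|W|\leq2V$, and
\begin{equation}
V\leq\sum_{n}\frac{q_{n}}{n+1}=\int_{0}^{1}G_{2}(z)\,dz
\leq\int_{0}^{1}\frac{N\,du}{(1+\bar{n}u)^{2}}=\frac{N}{1+\bar{n}}\leq\frac{2}{\varepsilon^{2}}.
\end{equation}
Thus, $C\to0$ uniformly in time as $\varepsilon\to\infty$.
Together with Eq.~(\ref{eq-persist}), this places the crossover at $\varepsilon\sim1$.

As in Ref.~\cite{Azuma2024}, the temperature enters only through the initial state, and the evolution is unitary.
Photon loss, Stark shifts, and counter-rotating terms are not included, and in a device they may act well before the time $\tau$.
We have not evaluated the constants in the asymptotic error terms, whereas Eqs.~(\ref{eq-periodic}) and (\ref{eq-persist}) contain no such constants.

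\appendix

\section{\label{app-gauss}The derivation of Eq.~(\ref{eq-main-approx})}

For sequences on the integers, we write $x_{n}\approx x'_{n}$ if
\begin{equation}
\|x-x'\|_{1}=O(\varepsilon\Lambda)
\quad\text{and}\quad
\|x-x'\|_{2}=O(\varepsilon/\sqrt{\sigma}).
\end{equation}
We show that
\begin{equation}
A_{n}\approx w_{g}\varphi_{n},
\quad
B_{n}\approx w_{e}\varphi_{n},
\quad
d_{n}\approx s_{n}^{2}d_{n}\approx\eta\varphi_{n},
\quad
A_{n}c_{n-l}-B_{n}c_{n}\approx0.
\label{eq-coeff}
\end{equation}
Inserting the $\ell^{1}$ bounds into Eqs.~(\ref{eq-Z}) and (\ref{eq-W}) then gives Eq.~(\ref{eq-main-approx}).
The $\ell^{2}$ bounds are needed in Appendix~\ref{app-average}.

First, we consider $\varphi_{n}$.
The Gaussian tail removed in its definition has $\ell^{1}$ norm $O(e^{-\Lambda^{2}/2})$ and $\ell^{2}$ norm $O(e^{-\Lambda^{2}/2}/\sqrt{\sigma})$.
By Poisson summation, the Fourier series of the untruncated Gaussian is $e^{iN\phi-\sigma^{2}\phi^{2}/2}+O(e^{-\pi^{2}\sigma^{2}/2})$ for $|\phi|\leq\pi$.
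Therefore,
\begin{equation}
\sum_{n}\varphi_{n}e^{in\phi}=e^{iN\phi-\sigma^{2}\phi^{2}/2}+O(\varepsilon)
\qquad(|\phi|\leq\pi),
\label{eq-phihat}
\end{equation}
and the mean square of the remainder over $\phi$ is $O(\varepsilon^{2}/\sigma)$.

Second, we compare $G_{0}(e^{i\phi})$ with the same Gaussian.
Put $y=\sigma\phi$, and let $b>0$ be a small absolute constant.
For $|\phi|\leq b/m$, that is, $\varepsilon|y|\leq b$, the Taylor expansion of Eq.~(\ref{eq-G}) gives
\begin{equation}
\ln G_{0}(e^{i\phi})-iN\phi+\frac{y^{2}}{2}
=O(m|\phi|+Nm^{2}|\phi|^{3})=O[\varepsilon(|y|+|y|^{3})].
\end{equation}
We choose $b$ so that this remainder has modulus at most $(1+y^{2})/4$.
Then $G_{0}$ differs from the Gaussian by $O[\varepsilon(|y|+|y|^{3})e^{-y^{2}/4}]$.
The integral over $\phi$ of the squared difference is $O(\varepsilon^{2}/\sigma)$.

For $b/m\leq|\phi|\leq\pi$, we use the exact modulus
\begin{equation}
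|G_{0}(e^{i\phi})|=Q^{-1/2}\exp\Big[-\frac{2\sigma^{2}\sin^{2}(\phi/2)}{Q}\Big],
\qquad
Q=1+(m^{2}-1)\sin^{2}(\phi/2).
\end{equation}
In this range, $1\leq Q/[m^{2}\sin^{2}(\phi/2)]\leq1+\pi^{2}/b^{2}$.
Hence, $|G_{0}|\leq\pi e^{-b'/\varepsilon^{2}}/(m|\phi|)$ with an absolute constant $b'>0$.
Because $m=\varepsilon\sigma$, the integral of $|G_{0}|^{2}$ over this range is $O(e^{-2b'/\varepsilon^{2}}/m)=O(\varepsilon^{2}/\sigma)$.
The squared modulus of the Gaussian also has integral $O(\varepsilon^{2}/\sigma)$ there.

Parseval's identity now gives $\|p-\varphi\|_{2}=O(\varepsilon/\sqrt{\sigma})$.
By the Cauchy-Schwarz inequality, $\sum_{n\in I}|p_{n}-\varphi_{n}|=O(\varepsilon\sqrt{\Lambda})$.
Since $\sum p_{n}=1$ and $\sum\varphi_{n}=1+O(\varepsilon)$, the weight of $p_{n}$ outside $I$ obeys the same bound.
Thus, $p_{n}\approx\varphi_{n}$.
The mean-value theorem, the tail bounds, and $1/\sigma\leq\varepsilon$ give $\varphi_{n\pm l}\approx\varphi_{n}$, so that $p_{n+l}\approx\varphi_{n}$ as well.

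Third, we treat $r_{n}$.
Put $\bar{p}_{n}=(p_{n}+p_{n+l})/2$ and $h_{n}=\bar{p}_{n}-r_{n}$.
We know that $r_{n}\geq0$, and the positivity of $\rho_{\rm P}$ gives $r_{n}\leq\sqrt{p_{n}p_{n+l}}$.
Hence, $0\leq h_{n}\leq\bar{p}_{n}$.
The arithmetic-geometric mean inequality and Jensen's inequality for the distribution $q_{n}/\gamma^{l}$ give
\begin{equation}
\sum_{n}r_{n}\geq\sum_{n\geq0}q_{n}\Big(n+\frac{l+1}{2}\Big)^{-l/2}
\geq\Big[1+\frac{(l+1)\varepsilon^{2}}{2}\Big]^{-l/2}.
\end{equation}
Thus, $\|h\|_{1}=1-\sum r_{n}=O(\varepsilon^{2})$.
Moreover,
\begin{equation}
\|h\|_{2}^{2}\leq\sum_{n}h_{n}\bar{p}_{n}
\leq\|h\|_{1}\max_{n}\varphi_{n}+\|h\|_{2}\|\bar{p}-\varphi\|_{2},
\end{equation}
which implies $\|h\|_{2}=O(\varepsilon/\sqrt{\sigma})$.
We conclude that $r_{n}\approx r_{n-l}\approx\varphi_{n}$.

Finally, $|c_{n}|$ and $s_{n}$ are at most $1$ for all $n$.
Within a distance $l$ of $I$, we have $c_{n}=O(N^{-l/2})=O(\varepsilon)$ and $s_{n}=1+O(\varepsilon^{2})$.
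Multiplying the relations for $p_{n}$ and $r_{n}$ by these factors gives Eq.~(\ref{eq-coeff}).

\section{\label{app-revival}The derivation of Eq.~(\ref{eq-revival})}

We use van der Corput's second-derivative test (Theorem~2.2 of Ref.~\cite{Graham1991}).
Let $f$ be real and twice continuously differentiable, with $0<\lambda\leq|f''|\leq3\lambda$ on an interval containing $M\geq1$ integers.
Then the sum of $e^{if(n)}$ over those integers is $O(M\lambda^{1/2}+\lambda^{-1/2})$ with an absolute constant.

By Eq.~(\ref{eq-curv2}), the test applies on $I$ to $f=2\Omega t$ and to $f=\mu t$, provided that $\lambda=|\Omega''(N)|t>0$.
For each $v>0$, the set $\{n:\varphi_{n}>v\}$ consists of consecutive integers.
We apply the test to this set and integrate over $0<v<\max\varphi_{n}$.
This gives
\begin{equation}
|\Phi|+|Y|=O\big(\lambda^{1/2}+\sigma^{-1}\lambda^{-1/2}\big).
\label{eq-vdc}
\end{equation}

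Suppose that $|\zeta|>\varepsilon^{-2/3}$.
Then $|\Phi_{k}|\leq|\zeta|^{-1/2}<\varepsilon^{1/3}$.
Because $|\zeta|=2\sigma^{2}\lambda$, Eq.~(\ref{eq-vdc}) gives $\Phi=O(\lambda^{1/2}+\varepsilon^{1/3})$.
Thus, Eq.~(\ref{eq-revival}) follows from Eq.~(\ref{eq-main-approx}).

Suppose instead that $|\zeta|\leq\varepsilon^{-2/3}$.
For $n\in I$, Taylor's theorem and Eq.~(\ref{eq-curv2}) give
\begin{equation}
2\Omega_{n}t=2\Omega(N)t+2\pi(n-N)t/T+\zeta y_{n}^{2}/2+O(\varepsilon|\zeta||y_{n}|^{3}).
\end{equation}
Dropping the remainder and restoring the Gaussian tail change $\Phi$ by $O[\varepsilon(1+|\zeta|)]=O(\varepsilon^{1/3})$.
By Poisson summation, the resulting sum is exactly $\sum_{j\in\mathbb{Z}}\Phi_{j}$.
For $j\neq k$, we have $|t/T-j|\geq|j-k|/2$, so that
\begin{equation}
\sum_{j\neq k}|\Phi_{j}|
\leq\frac{2}{(1+\zeta^{2})^{1/4}}\sum_{j=1}^{\infty}\exp\Big[-\frac{\pi^{2}\sigma^{2}j^{2}}{2(1+\zeta^{2})}\Big]
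=O\Big[\frac{(1+\zeta^{2})^{1/4}}{\sigma}\Big]=O(\varepsilon^{2/3}).
\end{equation}
Thus, $\Phi=\Phi_{k}+O(\varepsilon^{1/3})$, and Eq.~(\ref{eq-revival}) follows again.

\section{\label{app-periodic}The necessity of Eq.~(\ref{eq-periodic})}

First, we show that $d_{n}\neq0$ for all large $n$.
For $\bar{n}>0$, Eq.~(\ref{eq-G}) shows that $p_{n}$ is proportional to $[\bar{n}/(1+\bar{n})]^{n}L_{n}(-v)$, where $v=N/[\bar{n}(1+\bar{n})]$.
The Laguerre polynomial $L_{n}(-v)=\sum_{k}\binom{n}{k}v^{k}/k!$ increases strictly with $n$.
By Perron's formula (Theorem~8.22.3 of Ref.~\cite{Szego1975}), it is asymptotic to a constant times $n^{-1/4}e^{2\sqrt{nv}}$.
Hence, $p_{n+l}/p_{n}$ tends to $[\bar{n}/(1+\bar{n})]^{l}$ and always exceeds this limit.
The same is true of the Poisson distribution at $\bar{n}=0$.
The ratio therefore takes any given value only finitely often, which proves the claim.

Suppose that $Z$ has a period $t_{0}>0$.
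The frequencies $2\Omega_{n}$ with $n\geq0$ are positive and distinct.
The uniqueness of the Fourier coefficients in Eq.~(\ref{eq-Z}) then forces $\Omega_{n}t_{0}/\pi$ to be an integer for all large $n$.
The $l$th finite differences of these integers tend to zero, so they eventually vanish.
Thus, $\Omega_{n}=g\Pi(n)$ for large $n$, where $\Pi$ is a real polynomial.
With $\delta=|\Delta|/(2g)$, we obtain the identity
\begin{equation}
[\Pi(x)-\delta][\Pi(x)+\delta]=\prod_{k=1}^{l}(x+k).
\end{equation}
It follows that $l=2j$ is even, $\Pi$ is monic of degree $j$, and $\delta>0$.
Each factor on the left has $j$ simple real zeros.

By Rolle's theorem, the real line splits into $j$ intervals on which $\Pi$ is alternately increasing and decreasing.
Each interval contains one zero of each factor.
Writing $\Pi(-k)=\chi_{k}\delta$ and reading from the right, we find
\begin{equation}
(\chi_{1},\chi_{2},\chi_{3},\ldots)=(+,-,-,+,\;+,-,-,+,\;\ldots).
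\end{equation}
If $j\geq3$, the two factors have the same coefficients of $x^{j-1}$ and $x^{j-2}$.
This requires $\sum\chi_{k}k=\sum\chi_{k}k^{2}=0$.
Each complete block $(+,-,-,+)$ contributes $0$ to the first sum and $4$ to the second.
For odd $j$, the remaining pair makes the first sum equal to $-1$.
For even $j$, the second sum equals $2j$.
Both are contradictions, so $j\leq2$.

For $j=1$, we have $2\delta=(x+2)-(x+1)=1$.
For $j=2$, we have $2\delta=(x+2)(x+3)-(x+1)(x+4)=2$.
These are the two cases of Eq.~(\ref{eq-periodic}).
The same two square polynomials are known as exceptional cases of Diophantine equations for products of consecutive integers \cite{Bilu2004}.

\section{\label{app-average}The derivation of Eq.~(\ref{eq-avg2})}

We assume $(l,|\Delta|)\neq(2,g)$, and an overline denotes the long-time average.

First, we compute the second moments.
The sequences $\Omega_{n}$ and $\mu_{n}$ increase strictly for $n\geq0$.
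Because $\Omega''$ has a fixed sign for large $x$, the sequence $\nu_{n}$ is eventually strictly monotone.
It therefore takes each value a bounded number of times.
For any of these three sequences $f_{n}$, Parseval's identity gives
\begin{equation}
\overline{\Big|\sum_{n}x_{n}e^{if_{n}t}\Big|^{2}}=O(\|x\|_{2}^{2}).
\end{equation}
Since $c_{n}^{2}=O[1/(n+l+1)]$ is square summable, the constant term of Eq.~(\ref{eq-Z}) satisfies
\begin{equation}
\Big|\sum_{n}c_{n}^{2}d_{n}\Big|
\leq\sum_{n}c_{n}^{2}\varphi_{n}+\|c^{2}\|_{2}\|d-\eta\varphi\|_{2}
=O(1/N+\varepsilon/\sqrt{\sigma})=O(\varepsilon/\sqrt{\sigma}).
\end{equation}
By Eq.~(\ref{eq-coeff}), both remainders in Eq.~(\ref{eq-main-approx}) thus have mean square $O(\varepsilon^{2}/\sigma)$.
They are bounded, so their mean fourth powers obey the same estimate.

For $n,n'\in I$, we have $\nu_{n}/\mu_{n'}=O(1/N)$.
All frequencies in $X+\eta Y$ are therefore positive and distinct.
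Using $\sum\varphi_{n}^{2}=[1+O(\varepsilon)]/(2\sqrt{\pi}\sigma)$, we obtain
\begin{equation}
\sigma\overline{|W|^{2}}=\frac{1+\eta^{2}}{4\sqrt{\pi}}+O(\varepsilon),
\qquad
\sigma\overline{R^{2}}=O(1).
\label{eq-second}
\end{equation}

Second, we bound the fourth moments with the following theorem \cite{Iosevich2006}.
For a strictly convex sequence of $M$ real numbers $f_{n}$, the equation $f_{n_{1}}+f_{n_{2}}=f_{n_{3}}+f_{n_{4}}$ has $O(M^{5/2})$ solutions, with an absolute constant.
A change of sign covers strictly concave sequences.
Hence, if $f_{n}$ is strictly convex or strictly concave on $I$,
\begin{equation}
\sigma\,\overline{\Big|\sum_{n}\varphi_{n}e^{if_{n}t}\Big|^{4}}
=O[\sigma^{-3}(\Lambda\sigma)^{5/2}]=O(\varepsilon^{1/2}\Lambda^{5/2})=o(1).
\label{eq-fourth}
\end{equation}
This applies to $2\Omega_{n}$ and $\mu_{n}$.
Because $\nu''(x)=\int_{x-l}^{x}\Omega'''(x')dx'$, it also applies to $\nu_{n}$ unless $\Omega'''$ vanishes identically.
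In that event $\Omega$ is a polynomial, and Appendix~\ref{app-periodic} leaves only $(l,|\Delta|)=(4,2g)$.

Outside that case, we have shown that $\sigma\overline{R^{4}}=o(1)$.
The series in Eq.~(\ref{eq-C}) gives $0\leq C-|W|^{2}/2\leq R^{4}$.
Thus, Eq.~(\ref{eq-second}) yields Eq.~(\ref{eq-avg2}) with $\kappa=0$.

Finally, let $(l,|\Delta|)=(4,2g)$, so that $\nu_{n}=8g(n+1/2)$ on $I$.
The function $|X|$ has period $2\pi$ in $\phi=8gt$.
For $|\phi|\leq\pi$ and $y=\sigma\phi$, Eq.~(\ref{eq-phihat}) shows that $X$ equals $e^{-y^{2}/2}\sin[(N+1/2)y/\sigma]$ up to a bounded remainder with mean square $O(\varepsilon^{2}/\sigma)$.
Since $N/\sigma=1/\varepsilon\to\infty$, Minkowski's inequality and the Riemann-Lebesgue lemma give, for each $k\geq1$,
\begin{equation}
\sigma\overline{X^{2k}}\to\binom{2k}{k}4^{-k}\int_{-\infty}^{\infty}e^{-ky^{2}}\frac{dy}{2\pi}
=\binom{2k}{k}\frac{4^{-k}}{2\sqrt{\pi k}}.
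\label{eq-Xmoment}
\end{equation}
We have $|R-|X||\leq|Z|+|W-X|$.
The right-hand side is bounded, and its mean fourth power is $o(1/\sigma)$ by Eq.~(\ref{eq-fourth}) for $\Phi$ and $Y$.
Hence, for each $k\geq2$, $\sigma\overline{R^{2k}}$ has the limit~(\ref{eq-Xmoment}) and $\sigma\overline{Z^{2k}}\to0$.
Both quantities are at most $\sigma\overline{R^{2}}=O(1)$, so we may take the limit term by term in
\begin{equation}
\sigma\overline{C}=\frac{\sigma\overline{|W|^{2}}}{2}
+\sum_{k=2}^{\infty}\frac{\sigma(\overline{R^{2k}}-\overline{Z^{2k}})}{2k(2k-1)}.
\end{equation}
This gives Eq.~(\ref{eq-avg2}) with the constant~(\ref{eq-kappa}).

\end{document}
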